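\documentclass[12pt]{article}
\usepackage[onehalfspacing]{setspace}
\usepackage{natbib}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{assume}{Assumption}
\newtheorem{example}{Example}

\title{Debunking Rumors in Networks:\\ A Proof in One Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merlino, Pin and Tabasso characterize how the truth and a rumor coexist when biased individuals can pay to verify what they hear. We give an elementary proof of their main results. Beliefs and verification rates are functions of the truth to rumor ratio, so an equilibrium is a root of one scalar equation, and the intermediate value theorem replaces Kakutani's. The argument also gives an exact threshold on the prior for existence. Two clauses of the original classification of equilibria are false as worded. We give counterexamples and prove a corrected form.
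\end{abstract}

\section{Introduction}

False claims keep circulating among people who want to know the truth and are able to check it. One reason is that checking is costly. Whether it is worth the cost depends on how reliable one's contacts are, and thus on how much they check.

\citet{mpt}, henceforth MPT, model this feedback. Two groups are biased towards opposite views, meet with some degree of homophily, and choose how hard to verify the first message they hear. The main analysis of MPT, their Propositions 1--5, shows that an equilibrium exists when priors are strong enough and that the rumor survives in it. The ratio of truth to rumor does not depend on how much people communicate, while its response to homophily depends on the verification technology.\footnote{Statements and numbering refer to the version of MPT at arXiv:2010.01018. Each of our propositions has the same number as its counterpart there.}

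This paper gives a simpler proof of these results. MPT take as unknowns two verification rates, one for messages that confirm one's bias and one for messages that oppose it. They apply Kakutani's theorem to the two first-order conditions and recover the truth to rumor ratio afterwards. We take the ratio itself as the unknown. It determines both posterior beliefs, and hence both rates, so a single equation remains. Existence follows from the intermediate value theorem. The ranking of the rates, the cost thresholds and the formula for the equilibrium ratio can then be read off the two posteriors. We add no assumption on the verification technology and use no result of MPT.

One statement needs repair. Proposition 4 of MPT sorts all equilibria into three regimes by two cost thresholds. However, an equilibrium with verification can coexist with one without, and a higher cost can induce people to start verifying confirming messages. We prove the classification with MPT's own formulas for the thresholds, one of which depends on the equilibrium. Our version implies the original wording in every case in which that wording is true.

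Our tools have well-known precedents. Reducing mean-field diffusion to a scalar fixed point is common in network economics \citep{jy,lp}. The observation needed here is that one scalar suffices despite there being two groups and two messages. To vary the prior without selecting an equilibrium, we follow the points that a map sends weakly downwards, an idea we take from \citet{mr}. For stability, we first merge the two opinions into one infection, as MPT do. We then bound the most and the least informed group, a standard device for multi-group epidemics in the tradition of \citet{ly}.

Among later papers, the closest is \citet{mt}, who prove global stability in a related model. There, unverified opposing messages are ignored and verification does not depend on the message heard, so the fixed point problem studied here does not arise. Strategic complementarities with costly verification appear in \citet{cv}, and opposing effects of homophily in \citet{aj}, both in different models. We know of no other proof of the results of MPT.

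Section \ref{model} recalls the model and Section \ref{main} states the results. Section \ref{discussion} compares statements and proofs with the original ones, and Section \ref{conclusions} offers final remarks. The Appendix contains the proofs and the calculations behind the examples.

\section{The Model}\label{model}

The model is that of MPT, and we keep most of their notation.

\bigskip

\noindent\textbf{Diffusion Process.} The state of the world is $\Phi\in\{0,1\}$. Individuals do not know that its value is $0$, and message $m=1$ is the rumor. A unit mass of individuals is split into two equal groups $b\in\{0,1\}$. Members of group $b$ assign prior probability $y\in(1/2,1)$ to $\Phi=b$. Everyone has $k$ meetings at each instant, a share $\beta$ of them within their own group. Informed individuals pass on their opinion at rate $\nu$ per meeting and are replaced by uninformed ones at rate $\delta$. Let $\lambda=\nu/\delta$.

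An uninformed individual who hears a message becomes informed. She verifies it successfully with probability $\ell$ if it is \emph{confirming} ($m=b$), and with probability $h$ if it is \emph{opposing} ($m\neq b$). She adopts opinion $0$ after a success and opinion $b$ otherwise.

\bigskip

\noindent\textbf{Information Prevalence.} Let $\rho^b_m$ be the share of group $b$ with opinion $m$, so that $\rho^0_1=0$. The informed shares are $\iota^0=\rho^0_0$ and $\iota^1=\rho^1_0+\rho^1_1$. A contact of a member of group $1$ holds opinion $1$ and opinion $0$ with respective probabilities
\[
\mu_1=\beta\rho^1_1,\qquad \mu_0=\beta\rho^1_0+(1-\beta)\rho^0_0 .
\]
With time measured in units of $2/\delta$, MPT's laws of motion are
\begin{align}
\dot\rho^0_0&=\lambda k(1-\iota^0)\left[\beta\iota^0+(1-\beta)\iota^1\right]-\rho^0_0,\label{r00}\\
\dot\rho^1_0&=\lambda k(1-\iota^1)\left[\ell\mu_1+h\mu_0\right]-\rho^1_0,\label{r10}\\
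\dot\rho^1_1&=\lambda k(1-\iota^1)\left[(1-\ell)\mu_1+(1-h)\mu_0\right]-\rho^1_1,\label{r11}
\end{align}
on the invariant set where $\rho^b_m\geq0$ and $\iota^b\leq1$. The truth has prevalence $\rho_0=(\rho^0_0+\rho^1_0)/2$ and the rumor $\rho_1=\rho^1_1/2$.

\bigskip

\noindent\textbf{Utility and Verification.} Effort $\alpha\geq0$ costs $c\alpha$, where $c>0$, and succeeds with probability $x(\alpha)$. A correct opinion is worth $1$. An individual who thinks that her bias is wrong with probability $q$ therefore maximizes
\begin{equation}\label{utility}
1-q+qx(\alpha)-c\alpha .
\end{equation}

\begin{assume}\label{A1}
The function $x:[0,\infty)\to[0,1]$ is continuous, with $x(0)=0$ and supremum $\bar x>0$. It is strictly increasing and strictly concave until it reaches $\bar x$, if it ever does, and constant afterwards.
\end{assume}
We maintain Assumption \ref{A1} throughout. Let $\bar d\in(0,\infty]$ be the right derivative of $x$ at $0$. For $p>0$, let $g(p)$ be the value of $x$ at the point where it has a supporting line of slope $p$.

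By Bayes' rule, the values of $q$ after a confirming and after an opposing message are
\begin{equation}\label{bayes}
\begin{aligned}
q_\ell&=\frac{(1-y)\mu_1}{(1-y)\mu_1+y\left[\beta\rho^0_0+(1-\beta)\rho^1_0\right]},\\
q_h&=\frac{(1-y)\mu_0}{(1-y)\mu_0+y(1-\beta)\rho^1_1}.
\end{aligned}
\end{equation}

\bigskip

\noindent\textbf{Steady State and Equilibrium.} A steady state is a rest point of \eqref{r00}--\eqref{r11}. It is \emph{positive} if $\iota^0+\iota^1>0$. It is \emph{locally stable} if trajectories that start close enough stay close and converge to it. As in MPT's proofs, stability is assessed with $\ell$ and $h$ held fixed.

A pair $(\ell,h)$ is an \emph{equilibrium} if two conditions hold at its positive steady state. First, the efforts behind $\ell$ and $h$ maximize \eqref{utility} at $q_\ell$ and $q_h$. Second, keeping one's bias after a failed verification is optimal, that is, $q_\ell,q_h\leq1/2$.

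\bigskip

\noindent\textbf{Discussion of the assumptions.} The second condition justifies the laws of motion, and it is the reason for MPT's lower bound on the prior. We take $0\leq\beta<1$ when verification is exogenous.\footnote{If $\beta=1$, one group can stay uninformed while the other is informed, so uniqueness fails. For $h<1$, the proofs of Propositions \ref{P1} and \ref{P2} still apply to the steady state in which both groups are informed.} We take $0<\beta<1$ when it is endogenous, as MPT's equilibrium conditions divide by both $\beta$ and $1-\beta$. Monotonicity is weak unless we call it strict.

\section{Main Analysis}\label{main}

We first describe the steady state by one number, $z$. We then express beliefs in terms of $z$, which turns equilibrium into an equation in $z$ alone.

\subsection{Steady State with Exogenous Verification}

\begin{prop}\label{P1}
Fix $\ell,h\in[0,1]$. If $\lambda k\leq1$, zero is the only steady state, and it is locally stable. If $\lambda k>1$, zero is unstable and there is exactly one positive steady state. It is locally stable, it has $\iota^0=\iota^1=\iota:=1-1/(\lambda k)$, and it has $\rho_1>0$ if and only if $h<1$.
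\end{prop}
The reason is that verification affects what people believe, but not whether they are informed. The informed shares are trapped between two solutions of the logistic equation.

From now on, let $\lambda k>1$ and consider the positive steady state. For $h<1$, define
\[
z=\rho^1_0/\rho^1_1,
\]
the odds that an informed member of group $1$ holds the correct opinion. Since $\iota^0=\iota^1$,
\begin{equation}\label{shares}
\left(\rho^1_0,\ \rho^0_0,\ \mu_1,\ \mu_0\right)=\rho^1_1\cdot\left(z,\ 1+z,\ \beta,\ 1-\beta+z\right).
\end{equation}
Since $\lambda k(1-\iota)=1$, equation \eqref{r10} reads $\rho^1_0=\ell\mu_1+h\mu_0$, that is,
\begin{equation}\label{balance}
z=\beta\ell+(1-\beta+z)h .
\end{equation}
Consequently,
\begin{equation}\label{solution}
z=\frac{\beta\ell+(1-\beta)h}{1-h},\qquad
\rho_1=\frac{\iota}{2(1+z)},\qquad
\frac{\rho_0}{\rho_1}=1+2z .
\end{equation}

\begin{prop}\label{P2}
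Fix $\ell$ and $h<1$. In the positive steady state:\\
\textit{i)} $\rho_0$ and $\rho_1$ are strictly increasing in $\lambda$ and $k$;\\
\textit{ii)} $\rho_0/\rho_1$ does not depend on $\lambda$ or $k$, equals $1$ at $\ell=h=0$, and is increasing in $\ell$ and $h$, strictly so if $\beta>0$;\\
\textit{iii)} $\rho_0/\rho_1$ is strictly decreasing in $\beta$ if and only if $h>\ell$.
\end{prop}
Thus communication sets the informed share $\iota$, while verification and homophily set its composition $z$.

\subsection{Endogenous Verification}

Substituting \eqref{shares} into \eqref{bayes}, the factor $\rho^1_1$ cancels and
\begin{equation}\label{beliefs}
q_\ell(z)=\frac{1-y}{1+y\,\dfrac{z}{\beta}}
\ \leq\ 1-y\ \leq\
\frac{1-y}{1-y\,\dfrac{z}{1-\beta+z}}=q_h(z).
\end{equation}
Hence $q_\ell<1/2$ always holds, and $q_h\leq1/2$ is equivalent to
\[
z\leq\bar z:=\frac{(1-\beta)(2y-1)}{1-y}.
\]
Let $\phi(q)$ be the success probability chosen at belief $q$. The first-order condition for \eqref{utility} gives $\phi(q)=g(c/q)$ for $q>0$. With these choices, \eqref{balance} becomes
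\begin{equation}\label{key}
z=\Psi(z):=\beta\,\phi\big(q_\ell(z)\big)+(1-\beta+z)\,\phi\big(q_h(z)\big).
\end{equation}

\begin{prop}\label{P3}
Equilibria correspond one to one to the solutions $z\in[0,\bar z]$ of \eqref{key}, through $\ell=\phi(q_\ell(z))$ and $h=\phi(q_h(z))$. There is a threshold $\bar y\in[1/2,1)$ such that an equilibrium exists if and only if $y\geq\bar y$.
\end{prop}
In particular, $\rho_0/\rho_1\leq1+2\bar z$, so the rumor survives in every equilibrium.

To describe which messages are verified, define
\begin{equation}\label{thresholds}
\bar c=\bar d\,(1-y),\qquad
\underline c(h)=\frac{\bar c}{1+y\,\dfrac{(1-\beta)h}{\beta(1-h)}}\ \leq\ \bar c .
\end{equation}
After rearranging, these are the two expressions in MPT's proof of their Proposition 4. The second contains the equilibrium rate $h$ there as well.

\begin{prop}\label{P4}
The set of equilibria does not depend on $\lambda$ or $k$, and every equilibrium $(\ell,h)$ has $\ell\leq h<1$. Moreover:\\
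\textit{i)} no verification, with $\rho_0/\rho_1=1$, is an equilibrium if and only if $c\geq\bar c$;\\
\textit{ii)} an equilibrium with $\underline c(h)\leq c<\bar c$ has $\ell=0<h$;\\
\textit{iii)} an equilibrium has $\ell>0$ if and only if $c<\underline c(h)$.\\
Let $c_0\in[0,\bar c]$ be the largest constant such that, for all $c<c_0$, every equilibrium has $\ell>0$. Then $\bar c$, $c_0$ and, for each $h$, $\underline c(h)$ are decreasing in $y$. The first does not depend on $\beta$, and the other two are increasing in it. The stability conclusions of Proposition \ref{P1} hold at any equilibrium rates.
\end{prop}
Opposing messages are checked more because they cast more doubt on one's bias. The next two examples show that \textit{i)} cannot be made a statement about all equilibria, and that $\underline c(h)$ cannot in general be replaced by a constant.

\begin{example}[Coexisting equilibria]\label{E1}\normalfont
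Let $x(\alpha)=\min\{1,2(1-e^{-\alpha})\}$ and $c=1/2$. For every $\beta\in(0,1)$ and every $y>3/4$, we have $c>\bar c$, and both
\[
(\ell,h)=(0,0)\qquad\text{and}\qquad(\ell,h)=\left(0,\frac{4y-3}{3y-2}\right)
\]
are equilibria. When others verify, an opposing message is more likely to be true, which makes verification worthwhile. Raising the lower bound on $y$ does not remove this multiplicity.
\end{example}

\begin{example}[Regimes in the reverse order]\label{E2}\normalfont
Let $y=3/4$, $\beta=1/2$ and $x(\alpha)=\min\{1,(\sqrt{1+4\alpha}-1)/2\}$. At $c=1/5$, the pair $(0,1/3)$ is an equilibrium. At the higher cost $c=2/9$, there is an equilibrium in which both messages are verified. The higher cost leaves more of the rumor in circulation, so a confirming message is less reassuring.
\end{example}

\subsection{Truth to Rumor Ratio}

Following MPT, let $L=c/q_\ell$. This is the marginal success probability at the effort chosen after a confirming message, so that $g(L)=\ell$.

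\begin{prop}\label{P5}
Every equilibrium satisfies
\[
\frac{\rho_0}{\rho_1}=1+\frac{2}{y}\left(\frac{L(1-y)}{c}-1\right)\beta .
\]
As $\beta$ varies, an equilibrium with $\ell=0<h$ remains one, with the same $h$, exactly as long as $c\geq\underline c(h)$. Over this range, $\rho_0/\rho_1$ is strictly decreasing in $\beta$.
\end{prop}
The formula is just the first posterior in \eqref{beliefs}, solved for $z$. When both messages are verified, homophily can act in either direction. MPT show this with the following example, in which \eqref{key} is piecewise linear.

\begin{example}[MPT's exponential function with a cap]\label{E3}\normalfont
Let $x(\alpha)=\min\{\bar x,1-e^{-\alpha}\}$. In an equilibrium with $0<\ell\leq h<\bar x$, we have $1+z=(1-y)/c$, and homophily has no effect. In one with $0<\ell<h=\bar x$,
\begin{equation}\label{cap}
z=\frac{(1-y)\bar x+\beta\left[(1-y)(1-\bar x)-c\right]}{(1-y)(1-\bar x)+cy}.
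\end{equation}
Homophily then favors the truth if $c<(1-y)(1-\bar x)$, and the rumor if the inequality is reversed. Both cases occur.
\end{example}

\section{Discussion}\label{discussion}

\subsection{Comparison of the Statements}

Propositions \ref{P1}, \ref{P2} and \ref{P5} are those of MPT. Proposition \ref{P3} is stronger, since $y\geq\bar y$ is necessary as well as sufficient.

Proposition \ref{P4} differs in one respect. MPT assert that there are constants $c_1\leq c_2$ such that \emph{every} equilibrium has no verification if $c\geq c_2$, has $\ell=0<h$ if $c_1\leq c<c_2$, and has $\ell>0$ if $c<c_1$. We do not prove this in general, because it is false: no $c_2$ exists in Example \ref{E1}, and no $c_1$ exists in Example \ref{E2}.

Whenever such constants do exist, $c_0$ and $\bar c$ can serve in their place. Indeed, part \textit{i)} gives $c_2\leq\bar c$, and the definition of $c_0$ gives $c_1\leq c_0$. So $c\geq\bar c$ implies no verification. If $c_0\leq c<\bar c$, then $\ell=0$ because $c\geq c_1$, and $h>0$ by part \textit{i)}. If $c<c_0$, then $\ell>0$ by definition. Proposition \ref{P4} therefore delivers the original classification, with its comparative statics, wherever it holds.

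\subsection{Comparison of the Proofs}

The main saving concerns existence. MPT need a fixed point theorem in two dimensions, subderivative correspondences, and a separate argument when $\bar x$ is not attained. They then obtain $\bar y$ by treating the equilibrium rates as continuous, decreasing functions of $y$, a step that needs further justification when there are several equilibria. We only need one point where $\Psi(z)\leq z$, an inequality that a stronger prior preserves.

For the steady state, one comparison with the logistic equation replaces both the algebra for uniqueness and the Jacobian. It also covers $\lambda k=1$, where the Jacobian has a zero eigenvalue and is inconclusive. Finally, we never substitute the prevalences, as functions of $(\ell,h)$, into the first-order conditions, so there is nothing to invert when we compute the ratio.

\section{Conclusions}\label{conclusions}

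In this model, the behavior of others matters to an individual only through the truth to rumor ratio. Solving for that ratio first reduces the equilibrium analysis to Bayes' rule, one balance equation and the intermediate value theorem. It also shows that equilibria can be multiple. Which of them is reached when verification adjusts along the transition is a question that we leave open.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}

\section{Proofs}

\noindent\textbf{Proof of Proposition \ref{P1}.} By \eqref{r00} and the sum of \eqref{r10} and \eqref{r11},
\[
\dot\iota^b=\lambda k(1-\iota^b)\left[\beta\iota^b+(1-\beta)\iota^{1-b}\right]-\iota^b,\qquad b=0,1 .
\]
The bracket lies between $N=\min_b\iota^b$ and $M=\max_b\iota^b$. With $f(s)=\lambda ks(1-s)-s$, the right derivatives thus satisfy $\dot N\geq f(N)$ and $\dot M\leq f(M)$. So both $\iota^b$ stay between the solutions of $\dot s=f(s)$ that start at $N(0)$ and $M(0)$. These solutions move monotonically to $\iota=\max\{0,1-1/(\lambda k)\}$, provided that $N(0)>0$ or $\iota=0$. As $0\leq\rho^b_m\leq M$, this settles the case $\lambda k\leq1$. It also shows that zero is unstable if $\lambda k>1$.

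Let $\lambda k>1$. A positive steady state has $N>0$, because $\iota^b=0<\iota^{1-b}$ implies $\dot\iota^b>0$. Hence it has $\iota^0=\iota^1=\iota$. The remaining variable $w=\rho^1_1$ obeys \eqref{r11}, whose bracket equals $(1-h)[\beta\iota^1+(1-\beta)\iota^0]+\beta(h-\ell)w$. Thus $\dot w=A-Bw$, where $A$ and $B$ are continuous functions of $(\iota^0,\iota^1)$ whose values at $(\iota,\iota)$ are
\[
A^*=(1-h)\iota,\qquad B^*=1-\beta(h-\ell)>0 .
\]
The unique rest point is $w^*=A^*/B^*$. It lies in $[0,\iota]$ because $B^*\geq1-h$, and it is positive if and only if $h<1$.

Given $\varepsilon>0$, for $(\iota^0,\iota^1)$ near $(\iota,\iota)$ we have $B\geq B^*/2$ and $|A/B-w^*|\leq\varepsilon$. Then $|w-w^*|$ falls at rate at least $B^*\varepsilon/2$ whenever it exceeds $2\varepsilon$. Starting near the steady state, $(\iota^0,\iota^1)$ stays close and converges, so $w$ does too. \hfill$\blacksquare$

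\bigskip

\noindent\textbf{Proof of Proposition \ref{P2}.} In \eqref{solution}, $\lambda$ and $k$ enter only through $\iota$, which is strictly increasing in both. The value of $z$ is zero at $\ell=h=0$. It is strictly increasing in $h$, has slope $\beta/(1-h)$ in $\ell$, and has slope $(\ell-h)/(1-h)$ in $\beta$. \hfill$\blacksquare$

\bigskip

\noindent\textbf{Proof of Proposition \ref{P3}.} We first record the properties of $\phi$. An optimal effort exceeds neither $1/c$ nor the least effort that attains $\bar x$, if there is one. On this compact interval, \eqref{utility} is strictly concave for $q>0$ and strictly decreasing for $q=0$. The maximizer is therefore unique, and $\phi(0)=0$. Limits of maximizers are maximizers, so $\phi$ is continuous. Adding the optimality inequalities at $q$ and $q'$ gives $(q-q')(\phi(q)-\phi(q'))\geq0$, so $\phi$ is increasing. Finally, the slope of \eqref{utility} at $\alpha=0$ shows that, for $q>0$,
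\begin{equation}\label{corner}
\phi(q)=0\iff c\geq\bar d\,q .
\end{equation}

An equilibrium has $h<1$, since $h=1$ gives $\rho^1_1=0$ and hence $q_h=1$. Its $z$ then solves \eqref{key} and lies in $[0,\bar z]$. Conversely, take such a solution $z$ and set $\ell=\phi(q_\ell(z))$ and $h=\phi(q_h(z))$. Then \eqref{balance} holds. This forces $h<1$ and identifies $z$ as the steady state odds generated by $(\ell,h)$. So $(\ell,h)$ is an equilibrium.

As $\Psi$ is continuous and $\Psi(0)\geq0$, the intermediate value theorem shows that an equilibrium exists if and only if
\begin{equation}\label{test}
\Psi(z)\leq z\quad\text{for some }z\in[0,\bar z].
\end{equation}
Raising $y$ lowers both beliefs in \eqref{beliefs}, hence lowers $\Psi$, and it raises $\bar z$. It therefore preserves \eqref{test}. As $y\to1$, both beliefs at $z=1$ tend to zero, so $\Psi(1)\to0$, while $\bar z\to\infty$. Thus \eqref{test} holds for $y$ near $1$.

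Let $\bar y$ be the infimum of the priors that satisfy \eqref{test}. If $\bar y>1/2$, take $y_n\downarrow\bar y$ and points $z_n$ that satisfy \eqref{test} at $y_n$. They are bounded, and by continuity any limit point satisfies \eqref{test} at $\bar y$. \hfill$\blacksquare$

\bigskip

\noindent\textbf{Proof of Proposition \ref{P4}.} Neither $\Psi$ nor $\bar z$ involves $\lambda$ or $k$. We have seen that $h<1$, and $\ell\leq h$ follows from \eqref{beliefs} because $\phi$ is increasing. Proposition \ref{P1} holds for all rates, including equilibrium ones.

No verification means $z=0$, and $\Psi(0)=\phi(1-y)$. So \eqref{corner} gives \textit{i)}. Next, put $z_h=(1-\beta)h/(1-h)$, so that $\underline c(h)=\bar d\,q_\ell(z_h)$. If $\ell=0$, then $z=z_h$ by \eqref{solution}, and \eqref{corner} gives $c\geq\underline c(h)$. If $\ell>0$, then $z>z_h$, and \eqref{corner} gives $c<\bar d\,q_\ell(z)\leq\underline c(h)$. This proves \textit{iii)}. Parts \textit{i)} and \textit{iii)} imply \textit{ii)}.

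The comparative statics of $\bar c$ and $\underline c(h)$ are immediate from \eqref{thresholds}. The constant $c_0$ is the infimum of the costs at which some equilibrium has $\ell=0$, with $\inf\emptyset=\infty$. Hence $c_0\leq\bar c$ by \textit{i)}. When $\ell=0$, \eqref{balance} gives $z/(1-\beta+z)=h$, so $q_h=(1-y)/(1-yh)$. Writing $H=c/q_h$, the pair $(0,h)$ is thus an equilibrium if and only if
\begin{equation}\label{onlyh}
h=g(H),\qquad y(2-h)\geq1,\qquad
H\geq\frac{\bar d\,(1-yh)}{1+y\,\dfrac{(1-\beta)h}{\beta(1-h)}} .
\end{equation}
These conditions say, in turn, that $h$ is optimal, that $q_h\leq1/2$, and that $c\geq\underline c(h)$. For fixed $(h,H)$, they survive a rise in $y$ or a fall in $\beta$, and the associated cost $c=H(1-y)/(1-yh)$ does not rise. So $c_0$ does not rise either. \hfill$\blacksquare$

\bigskip

\noindent\textbf{Proof of Proposition \ref{P5}.} By \eqref{beliefs}, $L(1-y)/c=1+yz/\beta$. Solving for $z$ and using $\rho_0/\rho_1=1+2z$ gives the formula. In \eqref{onlyh}, $\beta$ appears only in the last condition, which is $c\geq\underline c(h)$. While it holds, \eqref{solution} gives $\rho_0/\rho_1=1+2(1-\beta)h/(1-h)$, which is strictly decreasing in $\beta$ for $h>0$. \hfill$\blacksquare$

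\section{Computations for Examples}

\noindent\textbf{Computations for Example \ref{E1}.} Below the cap, $x'=2-x$. Hence $\bar d=2$ and $g(p)=2-p$ on $[1,2]$. For $y>3/4$ we have $\bar c=2(1-y)<c$, so $(0,0)$ is an equilibrium. For $h=(4y-3)/(3y-2)\in(0,1)$,
\[
1-yh=\frac{2(1-y)(2y-1)}{3y-2},\qquad
H=\frac{c(1-yh)}{1-y}=\frac{2y-1}{3y-2}=2-h .
\]
Thus $g(H)=h$, $q_h=1/(2H)<1/2$ and $c>\bar c\geq\underline c(h)$. These are the three conditions in \eqref{onlyh}. \hfill$\blacksquare$

\bigskip

\noindent\textbf{Computations for Example \ref{E2}.} Below the cap, $x'=1/(1+2x)$. Hence $\phi(q)=0$ for $q\leq c$, and $\phi(q)=(q/c-1)/2$ for $c\leq q\leq3c$. With $y=3/4$ and $\beta=1/2$,
\begin{equation}\label{numbers}
q_\ell(z)=\frac{1}{4+6z},\qquad q_h(z)=\frac{1+2z}{4+2z},\qquad\bar z=1 .
\end{equation}
For $c=1/5$ and $z=1/4$, we get $q_\ell=2/11<c$ and $q_h=1/3$. So $(\ell,h)=(0,1/3)$ and $\Psi(1/4)=1/4$.

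For $c=2/9$ and $z=1/12$, we get $q_\ell=c$ and $q_h=7/25$. So $\Psi(1/12)=\frac{7}{12}\cdot\frac{13}{100}<\frac{1}{12}$, and \eqref{key} has a solution $z<1/12$. There $q_\ell(z)>c$, and hence $\ell>0$. \hfill$\blacksquare$

\bigskip

\noindent\textbf{Computations for Example \ref{E3}.} Here $\phi(q)$ is $1-c/q$ truncated to $[0,\bar x]$. By \eqref{beliefs},
\[
\frac{\beta}{q_\ell}=\frac{\beta+yz}{1-y},\qquad
\frac{\beta}{q_\ell}+\frac{1-\beta+z}{q_h}=\frac{1+z}{1-y}.
\]
If neither rate is truncated, \eqref{key} reads $z=(1+z)\left(1-c/(1-y)\right)$, which gives $1+z=(1-y)/c$. If $0<\ell<h=\bar x$, it reads $z=\beta-c(\beta+yz)/(1-y)+(1-\beta+z)\bar x$, which gives \eqref{cap}.

To see that both signs occur, take $\bar x=\beta=1/2$, $y=3/4$ and $c=1/8=(1-y)(1-\bar x)$. Then \eqref{cap} and \eqref{numbers} give $z=4/7<\bar z$, $1-c/q_\ell=1/14\in(0,\bar x)$ and $1-c/q_h=7/10>\bar x$. These inequalities are strict, so \eqref{cap} describes an equilibrium for all $(c,\beta)$ near $(1/8,1/2)$, on both sides of $c=1/8$. \hfill$\blacksquare$

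\end{document}
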